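\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\aC}{\mathfrak{C}}
\newcommand{\aM}{\mathfrak{M}}
\newcommand{\aN}{\mathfrak{N}}
\newcommand{\aH}{\mathfrak{H}}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\LAb}{\mathbf{LAb}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Colim}{Colim}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Id}{Id}

\newtheorem{intthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{intdefn}{Definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

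\title[Cohomology without stabilization]{Homology and Cohomology of
$E_\infty$ Ring Spectra without Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basterra and Mandell showed that the cohomology theories on $E_\infty$
ring spectra over $B$ are classified by $B$-modules. We give a short
proof of this theorem, and of its counterpart for homology, that
constructs no stable category of algebras.
\end{abstract}

\maketitle

\section*{Introduction}

The Eilenberg--Steenrod axioms can be written down in any closed model
category, and one may then ask for all the theories that satisfy them.
Basterra and Mandell \cite{bm} answered this question for $E_\infty$ ring
spectra. Fix a cofibrant commutative $S$-algebra $R$ in the sense of
EKMM \cite{ekmm} and any commutative $R$-algebra $B$, and let $\aC_R/B$
be the model category of commutative $R$-algebras over $B$. A pair
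$(X,A)$ is an arbitrary map $A\to X$ in this category, and $X$
abbreviates $(X,R)$.

\begin{intdefn}
A cohomology theory on $\aC_R/B$ is a contravariant functor $h^*$ from
pairs to graded abelian groups, with natural maps
$\delta\colon h^n(A)\to h^{n+1}(X,A)$, such that:
\begin{enumerate}
\item (Homotopy) $h^*$ inverts termwise weak equivalences of pairs.
\item (Exactness) The long sequence of each pair is exact.
\item (Excision) $h^*$ inverts $(X,A)\to(X\sma_AY,Y)$ when $A$ is
cofibrant and $A\to X$ and $A\to Y$ are cofibrations.
\item (Product) $h^*$ takes coproducts of cofibrant objects to products.
\end{enumerate}
Maps of theories are natural transformations that commute with $\delta$.
Homology theories are defined dually, with direct sums in (iv).
\end{intdefn}

The basic examples come from Basterra's cotangent complex
$\mathbf{L}\Omega_AX$ \cite{basterra}. Write $\LAb^B_AX$ for its derived
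extension of scalars along $X\to B$. Topological Andr\'e--Quillen
cohomology with coefficients in a $B$-module $M$ is
\[
D^*_R(X,A;M)=\Ext^*_B(\LAb^B_AX,M),
\]
with $\delta$ induced by the transitivity sequence. We give a new proof
of the main theorem of \cite{bm}, and of its companion for homology.

\begin{intthm}[Basterra--Mandell]\label{main}
The functor $M\mapsto D^*_R(-;M)$ is an equivalence from the homotopy
category of $B$-modules to the category of cohomology theories on
$\aC_R/B$.
\end{intthm}

\begin{intthm}[Basterra--Mandell]\label{hom}
Composition with $\LAb^B$ is an equivalence from the category of
homology theories on $B$-modules to the category of homology theories on
$\aC_R/B$.
\end{intthm}

The earlier proofs known to us first construct a homotopy theory of
spectra in augmented $B$-algebras and identify it with that of
$B$-modules. Basterra and Mandell do this with a stable model structure
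and a chain of Quillen equivalences; Schwede \cite{schwede} had treated
rational simplicial algebras. Lurie \cite[\S7.3.4]{lurie} uses the
$\infty$-categorical Barr--Beck theorem and the Goodwillie derivative of
the free algebra monad. Harpaz, Nuiten, and Prasma \cite{hnp} extend the
comparison to enriched operads. A second step is then needed for
Theorem~\ref{main}. Brown representability supplies only an ``Omega weak
spectrum'', a sequence of objects $X_n$ with isomorphisms
$X_n\iso\Omega X_{n+1}$ in the homotopy category, and these objects and
the maps between them have to be lifted to spectra.

Our proof omits both steps and uses the Omega weak spectrum as it
stands. We replace augmented algebras by non-unital commutative algebras
(``nucas''), and write $F$, $U$, and $Q$ for the derived free, forgetful,
and indecomposables functors. Both theorems come from the following one.

\begin{intthm}\label{key}
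Let $B$ be cofibrant, let $\{X_n\}_{n\geq0}$ be an Omega weak spectrum of
$B$-nucas, and let $k_*$ be a reduced homology theory on $B$-nucas. The
counit $FUX_0\to X_0$ induces an isomorphism
\[
k_q(FUX_0)\longrightarrow\Colim_n k_{q+n}(X_n).
\]
\end{intthm}

For $k_*=\pi_*Q$, this says that $UX_0$ is the telescope of the modules
$\Sigma^{-n}QX_n$. Every map from the theory represented by $\{X_n\}$ to
an Andr\'e--Quillen theory comes from a map out of this telescope, and
Theorem~\ref{main} follows in a few lines. For $X_n$ the module
$\Sigma^nM$ with zero multiplication, Theorem~\ref{key} gives
Theorem~\ref{hom}.

We keep from the earlier proofs the passage to reduced theories, Brown's
theorem, and the fact that higher symmetric powers vanish stably. That
fact is \cite[2.8]{bm} and also underlies Lurie's argument; we prove it
as Lemma~\ref{free} by the standard argument with representation spheres.
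The use of the counit $\Sigma^j\Omega^j\to\Id$ in Section~\ref{seckey} is
the classical homology suspension, which appears in a similar role in
\cite[5.2]{bm}. What we believe to be new is the direct proof of
Theorem~\ref{key} in the homotopy category and the deduction of
Theorem~\ref{main} from it. No result of \cite{bm} is assumed. The
identification of the stable category \cite[Theorem~3]{bm} is neither
used nor reproved.

\section{Reduced Theories}\label{secreduced}

This section contains the formal passage from pairs to augmented
algebras; it is the part of \cite[1.2]{bm} that we need. We treat
cohomology, and the arguments for homology are dual.

\begin{defn}
A reduced cohomology theory on a pointed model category consists of
contravariant functors $h^n$ ($n\in\mathbb Z$) from its homotopy category
to abelian groups and natural isomorphisms
$\sigma\colon h^n(A)\to h^{n+1}(\Sigma A)$. Each $h^n$ must be exact on
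cofiber sequences and take coproducts to products. Maps of theories
commute with $\sigma$. Reduced homology theories are defined dually.
\end{defn}

As usual, such a theory has long exact sequences for cofiber sequences
and Mayer--Vietoris sequences for homotopy pushouts. On $B$-modules,
mapping cones identify theories on pairs with reduced theories, and we
read Theorem~\ref{hom} in the reduced sense there.

To prove that a functor is an equivalence, it suffices to do so after
following it by a fully faithful functor. We use this twice.

First choose an acyclic fibration $B'\to B$ with $B'$ cofibrant. Theories
on $\aC_R/B$ restrict to theories on $\aC_R/B'$. Put $X'=X\times_BB'$.
The projection $X'\to X$ is a natural weak equivalence, and it has a
natural section over $B'$ when $X$ lies over $B'$. A map between two
restricted theories therefore has exactly one extension, obtained by
transport along $(X',A')\to(X,A)$. So restriction is fully faithful.
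Extension of scalars is an equivalence from the homotopy category of
$B'$-modules to that of $B$-modules \cite[III.4.2]{ekmm}, and it takes
$\LAb^{B'}$ to $\LAb^B$. \emph{We may thus assume from now on that $B$ is
cofibrant.}

Given a theory $h^*$ on $\aC_R/B$, put $\tilde h^*(Y)=h^*(Y,B)$ for $Y$
in the pointed category $\aC_B/B$. Given a pair $(X,A)$, replace it
functorially by a cofibration $A^c\to X^c$ of cofibrant objects, and put
$X/A=B\sma_{A^c}X^c$. The maps $(X,A)\leftarrow(X^c,A^c)\to(X/A,B)$
induce a natural isomorphism
\begin{equation}\label{quot}
h^*(X,A)\iso\tilde h^*(X/A).
\end{equation}
To see this, factor $A^c\to B$ as a cofibration followed by a weak
equivalence, and apply excision and the gluing lemma for cofibrant
objects.

For $Y$ in $\aC_B/B$, the exact sequence of the triple $B\to Y\to B$
shows that
\begin{equation}\label{susp}
h^n(Y,B)\longrightarrow h^n(Y)\xrightarrow{\ \delta\ }h^{n+1}(B,Y)
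\end{equation}
composes to an isomorphism. For cofibrant $Y$ with cone $CY$, the weak
equivalence $(CY,Y)\to(B,Y)$ identifies $B/Y$ with $\Sigma Y$, so
\eqref{susp} defines $\sigma$. This makes $\tilde h^*$ a reduced theory.
Exactness is that of a triple $B\to Y_1\to Y_2$. The product axiom
follows by the five lemma, since a coproduct of cofibrant objects
$Y_\alpha$ of $\aC_B/B$ is $(\coprod Y_\alpha)/(\coprod B)$, where
$\coprod$ is formed in $\aC_R/B$.

\begin{lem}\label{reduce}
The functor $h^*\mapsto\tilde h^*$ is fully faithful.
\end{lem}

\begin{proof}
By \eqref{quot}, a map of reduced theories $\tilde h^*\to\tilde g^*$
extends uniquely to a natural transformation $\phi$ on pairs. We must
check that $\phi$ commutes with $\delta$ for each pair $(X,A)$, and we
may take $A$ cofibrant. Let $Y=B\sma_RA$. The map of pairs
$(X,A)\to(B,Y)$ gives a commutative diagram
\[
\xymatrix@R=3.5ex{
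h^n(Y,B)\ar[r]\ar[dr]_{\iso}&h^n(Y)\ar[r]^-{\delta}\ar[d]
 &h^{n+1}(B,Y)\ar[d]\\
&h^n(A)\ar[r]_-{\delta}&h^{n+1}(X,A)
}
\]
whose diagonal is an excision isomorphism and whose top row is $\sigma$.
Since $\phi$ commutes with $\sigma$ and with induced maps, it commutes
with the lower $\delta$.
\end{proof}

\section{Nucas, Indecomposables, and Telescopes}

Here we recall the foundations that we use and prove the one lemma that
involves a calculation. A $B$-nuca is a $B$-module with an associative
and commutative product. Write $\aN_B$ and $\aM_B$ for the categories of
nucas and modules. The forgetful functor $U$ has left adjoint
\[
FM=\bigvee_{r\geq1}M^{(r)}/\Sigma_r,
\]
where $M^{(r)}$ is the smash power over $B$. The functor $Z$ that gives a
module the zero product has left adjoint $Q$, the quotient of a nuca by
its products. We quote the following facts from \cite[\S\S1--3]{basterra}
and \cite[VII\S\S3--4, III.5.1]{ekmm}.

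\begin{prop}\label{facts}\leavevmode
\begin{enumerate}
\item $\aN_B$ is a pointed topological model category whose weak
equivalences and fibrations are those of the underlying modules. Every
object is fibrant. The pairs $(F,U)$ and $(Q,Z)$ are Quillen adjunctions,
and adjoining a unit is a Quillen equivalence from $\aN_B$ to $\aC_B/B$.
\item Sequential colimits of nucas are computed in modules, and
cofibrations of nucas have the homotopy extension property as maps of
modules. Every nuca is weakly equivalent to a cell nuca; this is the
colimit of a sequence of cofibrations $*=A_0\to A_1\to\cdots$ whose
cofibers are free on wedges of sphere modules.
\item For a cell module $M$, the projection
$E\Sigma_{r+}\sma_{\Sigma_r}M^{(r)}\to M^{(r)}/\Sigma_r$ is a weak
equivalence.
\end{enumerate}
\end{prop}

From now on we identify $\Ho(\aC_B/B)$ with $\Ho\aN_B$, write $[-,-]$ for
maps in homotopy categories, and let $F$, $U$, $Q$, $Z$ denote the
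derived functors. The symbols $\Sigma$ and $\Omega$ denote suspension and
loops in the category at hand; on modules they are inverse equivalences.
The left adjoints $F$ and $Q$ preserve $\Sigma$, coproducts, and cofiber
sequences, and the right adjoints $U$ and $Z$ preserve $\Omega$. The
functor $U$ detects isomorphisms. Since $UZ=\Id$, we have $QF\iso\Id$.

For a cofibration $A\to X$ of cofibrant algebras, $\mathbf L\Omega_AX$ is
by definition the module of derived indecomposables of the augmented
$X$-algebra $X\sma_AX$. Extension of scalars commutes with adjoining a
unit and with indecomposables, so $\LAb^B_AX\iso Q(X/A)$. The
transitivity sequence is then $Q$ applied to the cofiber sequence
$A/R\to X/R\to X/A$; see \cite[\S4]{basterra}. Hence the reduced theory
of $D^*_R(-;M)$ is
\[
D^n_M(A)=[QA,\Sigma^nM]\iso[A,Z\Sigma^nM],
\]
with $\sigma$ induced by $Q\Sigma\iso\Sigma Q$. (Other sign conventions
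for $\delta$ give naturally isomorphic theories.) Likewise, the functor
of Theorem~\ref{hom} becomes composition with $Q$.

Given a sequence $A_0\to A_1\to\cdots$ in $\Ho\aN_B$ or $\Ho\aM_B$,
represent it by cofibrations of cofibrant objects and let $\Tel A_j$ be
the colimit. It has three standard properties.
\begin{itemize}
\item[(T1)] $[\Tel A_j,W]\to\Lim_j[A_j,W]$ is surjective for every $W$.
\item[(T2)] $\pi_*\Tel A_j=\Colim\pi_*A_j$, where $\pi_*$ is taken on
underlying modules.
\item[(T3)] $k_*(\Tel A_j)=\Colim k_*(A_j)$ for every reduced homology
theory $k_*$.
\end{itemize}
The first follows by homotopy extension and the second from
Proposition~\ref{facts}(ii). The third is Milnor's argument
\cite{milnor}: apply the Mayer--Vietoris sequence to $\Tel A_j$, viewed
as the homotopy pushout of
$\coprod A_{2j}\leftarrow\coprod A_j\to\coprod A_{2j+1}$.

\begin{lem}\label{free}
For every module $M$, the map $M\to UFM$ induces an isomorphism
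\[
M\longrightarrow U\bigl(\Tel_j\Omega^j\Sigma^jFM\bigr),
\]
where the telescope is formed along the units $\eta\colon\Id\to\Omega\Sigma$.
\end{lem}

\begin{proof}
Take $M$ to be a cell module. We have $\Sigma^jFM=F(S^j\sma M)$, and on
the $r$-th wedge summand $\eta$ is induced by the diagonal
$S^1\to(S^1)^{\sma r}$. Split the permutation representation of
$\Sigma_r$ as $\mathbb R^r=\mathbb R\oplus V$. The diagonal is then the
suspension of the inclusion $S^0\to S^V$. By (T2) and
Proposition~\ref{facts}(iii), the $r$-th summand contributes to $\pi_q$
of the telescope the group
\[
\Colim_j\pi_q\bigl((E\Sigma_{r+}\sma S^{jV})\sma_{\Sigma_r}M^{(r)}\bigr)
=\pi_q\bigl((E\Sigma_{r+}\sma S^{\infty V})\sma_{\Sigma_r}M^{(r)}\bigr).
\]
For $r=1$ this is $\pi_qM$. For $r>1$ we have $V\neq0$, so $S^{\infty V}$
is contractible. The free based $\Sigma_r$-CW complex
$E\Sigma_{r+}\sma S^{\infty V}$ is then equivariantly contractible, and
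the group is zero.
\end{proof}

\section{Proof of Theorem~\ref{key}}\label{seckey}

The idea is to write each $X_n$ as a telescope of loops on free nucas,
and then to remove the loops by suspending. Write
$t^j\colon X_n\to\Omega^jX_{n+j}$ for the iterated structure isomorphism
and $s^j\colon\Sigma^jX_n\to X_{n+j}$ for its adjoint. The colimit in the
theorem is formed along the maps $s^1$. Put
\[
M=UX_0,\qquad Y_n=\Sigma^nFM,\qquad
e_n=s^n\circ\Sigma^ne_0\colon Y_n\to X_n,
\]
where $e_0$ is the counit. Under $Y_n\iso F\Sigma^nM$, the map $e_n$
corresponds to a map of modules $\Sigma^nM\to UX_n$. That map is an
isomorphism, because it is adjoint to the isomorphism
$Ut^n\colon M\to\Omega^nUX_n$.

Fix $n$, and consider the maps
\[
f_j=(t^j)^{-1}\circ\Omega^je_{n+j}\colon
\Omega^jY_{n+j}\longrightarrow X_n\qquad(j\geq0).
\]
They are compatible with the units, since
$\Omega e_{m+1}\circ\eta=t^1\circ e_m$ for all $m$. By (T1) they extend
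to a map $f\colon\Tel_j\Omega^jY_{n+j}\to X_n$. In the composite
\[
\Sigma^nM\longrightarrow U\bigl(\Tel_j\Omega^jY_{n+j}\bigr)
\xrightarrow{\ Uf\ }UX_n,
\]
the first map is an isomorphism by Lemma~\ref{free}, and the whole is the
isomorphism just described. So $f$ is an isomorphism, and (T3) gives
\begin{equation}\label{colim}
k_*(X_n)=\Colim_jk_*(\Omega^jY_{n+j}).
\end{equation}

Now let $\eta^j$ and $\epsilon^j$ be the unit and counit of the
adjunction $(\Sigma^j,\Omega^j)$, and consider the diagram
\[
\xymatrix@R=4ex@C=9ex{
\Sigma^jY_n\ar[r]^-{\Sigma^j\eta^j}
&\Sigma^j\Omega^jY_{n+j}\ar[r]^-{\epsilon^j}\ar[d]_{\Sigma^jf_j}
&Y_{n+j}\ar[d]^{e_{n+j}}\\
&\Sigma^jX_n\ar[r]_-{s^j}&X_{n+j}.
}
\]
The top row composes to the identity. The square commutes, because both
composites are adjoint to $\Omega^je_{n+j}$.

The top row shows that $\eta^j\colon Y_n\to\Omega^jY_{n+j}$ is injective
on $k_*$ for every $j$. By \eqref{colim}, so is $e_n$. Also by
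\eqref{colim}, every element of $k_*(X_n)$ is in the image of some $f_j$,
and the square shows that its image in $k_{*+j}(X_{n+j})$ comes from
$k_{*+j}(Y_{n+j})$. Therefore the maps $e_n$ induce a bijection
\[
k_q(FM)=\Colim_nk_{q+n}(Y_n)\longrightarrow\Colim_nk_{q+n}(X_n).
\]
This proves Theorem~\ref{key}.

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{reduce}, it remains to show that $M\mapsto D_M$ is an
equivalence from $\Ho\aM_B$ to the category of reduced cohomology
theories on $\aN_B$. We use Brown's theorem \cite[2.8]{brown} in the
following form.

\begin{prop}[Brown]
Let $\aH$ be a category with small coproducts and weak pushouts. Let
$\aH_0$ be a small full subcategory that is closed under finite
coproducts and contains a weak pushout of each of its spans. Suppose that
the functors $[K,-]$, for $K$ in $\aH_0$, jointly detect isomorphisms,
and that every sequence in $\aH$ has a weak colimit that they all take to
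a colimit. Then every contravariant functor from $\aH$ to sets that takes
coproducts to products and weak pushouts to weak pullbacks is
representable.
\end{prop}

For $\aH=\Ho\aN_B$, let $\aH_0$ be a skeleton of the closure under
homotopy pushouts of $*$ and the free nucas on sphere modules. The latter
corepresent the homotopy groups, so they detect isomorphisms. Telescopes
are weak colimits by (T1). The derived mapping space out of an object of
$\aH_0$ commutes with telescopes: this holds for the generators by (T2),
and it passes to homotopy pushouts because sequential homotopy colimits
of spaces commute with homotopy pullbacks.

Let $h$ be a reduced cohomology theory. By the product axiom and the
Mayer--Vietoris sequence, $h^n\iso[-,X_n]$ for some nucas $X_n$,
$n\geq0$, and $\sigma$ makes these into an Omega weak spectrum. A map of
theories $h\to g$ is the same as a sequence of natural transformations of
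set-valued functors $h^n\to g^n$, $n\geq0$, that commute with $\sigma$.
Indeed, $\sigma$ determines the negative degrees, and additivity is
automatic because addition in $h^n(A)\iso h^{n+1}(\Sigma A)$ is induced
by the pinch map of $\Sigma A$. For a module $N$, the Yoneda Lemma thus
gives
\[
\Hom(h,D_N)=\Lim_nD^n_N(X_n)=\Lim_n[\Sigma^{-n}QX_n,N].
\]

Put $M=UX_0$ and $L=\Tel_n\Sigma^{-n}QX_n$. Theorem~\ref{key} for the
homology theory $\pi_*Q$ says that the composite
\[
i\colon M\iso QFM\longrightarrow QX_0\longrightarrow L
\]
is an isomorphism. The bijection $i^*$ factors as
\[
[L,N]\longrightarrow\Hom(h,D_N)\xrightarrow{\ \rho\ }[M,N].
\]
Here $\rho$ is restriction along $M\to QX_0$; by adjunction, it sends a
map of theories represented by $\phi_n\colon X_n\to Z\Sigma^nN$ to
$U\phi_0$. The first arrow is surjective by (T1), and it is injective
because $i^*$ is. Hence \emph{$\rho$ is a bijection}.

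Take first $h=D_M$ for a given module $M$, so that $X_0=ZM$. Then $\rho$
sends the map of theories induced by $a\colon M\to N$ to $UZa=a$. Since
$\rho$ is a bijection, the functor $M\mapsto D_M$ is fully faithful.

Now let $h$ be arbitrary, and take $N=M=UX_0$. There is a map
$\phi\colon h\to D_M$ with $U\phi_0$ the identity. Compatibility with
$\sigma$ identifies $\Omega^nU\phi_n$ with $U\phi_0$. Since $\Omega$ is
an equivalence on modules and $U$ detects isomorphisms, every $\phi_n$ is
an isomorphism. So $h\iso D_M$, and Theorem~\ref{main} is proved.

\section{Proof of Theorem~\ref{hom}}

By the homology version of Lemma~\ref{reduce}, it suffices to show that
composition with $Q$ and composition with $F$ are inverse equivalences
between reduced homology theories on modules and on nucas. As
$QF\iso\Id$, we need only an isomorphism of theories $k_*\iso k_*FQ$ that
is natural in the theory $k_*$ on $\aN_B$.

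For a module $M$, the nucas $Z\Sigma^nM$ form an Omega weak spectrum,
naturally in $M$. Its structure map $s\colon\Sigma ZM\to Z\Sigma M$ is
adjoint to $Q\Sigma ZM\iso\Sigma QZM\to\Sigma M$. Define
\[
k'_q(M)=\Colim_nk_{q+n}(Z\Sigma^nM).
\]
Dropping the first term of the colimit gives an isomorphism
$k'_q(M)\iso k'_{q+1}(\Sigma M)$. The unit $u_A\colon A\to ZQA$ induces a
natural map
\[
\alpha\colon k_q(A)\longrightarrow k'_q(QA).
\]
It commutes with the suspension isomorphisms, because
$u_{\Sigma A}=s\circ\Sigma u_A$ under $Q\Sigma\iso\Sigma Q$.

For $A=FM$, the unit $u_A$ is the counit $FUZM\to ZM$, so $\alpha$ is an
isomorphism by Theorem~\ref{key}. This identifies $k'_*$ with the reduced
homology theory $k_*F$, compatibly with suspension and naturally in
$k_*$. Thus $\alpha$ is a map of theories $k_*\to k_*FQ$ that is an
isomorphism on free nucas. By the five lemma it is an isomorphism on each
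stage of a cell nuca, and by (T3) and Proposition~\ref{facts}(ii) it is
an isomorphism on every nuca. This proves Theorem~\ref{hom}.

\end{document}
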